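# A short proof of the cover-time asymptotics for branching random walk on Hamming graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang determined the cover time of branching random walk on $\{0,\dots,b-1\}^d$ up to a tight error, for branching rates $\lambda\le1$. We give a short, self-contained proof. The lower bounds for $b=2$ and $b\ge3$ follow from one inequality that needs only first moments. The upper bounds follow from one convexity estimate and a pigeonhole argument. A separate final section extends the theorem to all $\lambda>0$.

## 1. Introduction

Fix $b\ge2$ and $\lambda>0$. The Hamming graph $\{0,\dots,b-1\}^d$ has degree $\Delta=(b-1)d$. Start with one particle at $\mathbf 0$. Each particle independently jumps to a uniform neighbour at rate $1$ and splits in two at rate $\lambda$. Let $\tau_y$ be the first time a particle visits $y$, and let $\tau_{\rm cov}=\max_y\tau_y$.

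Put $\beta=b/(b-1)$ and
$$\Phi(u)=\lambda u-\log b+\log(1-e^{-\beta u}).$$
This function is increasing and concave. Let $x_\star$ be its zero, and set $\chi=\Phi'(x_\star)>\lambda$ and $t_\star=x_\star d$. Define
$$t_d=\begin{cases}t_\star+\lambda^{-1}\log d,& b\ge3,\\ t_\star+\chi^{-1}\log\log d,& b=2.\end{cases}$$

**Theorem 1.** *There is $C=C(b,\lambda)$ such that, for every $A\ge0$,*
$$\limsup_{d\to\infty}\mathbb P(\tau_{\rm cov}\le t_d-A)\le Ce^{-\lambda A},\tag{L}$$
$$\limsup_{d\to\infty}\mathbb P(\text{some vertex is empty at time }t_d+A)\le Ce^{-\lambda A}.\tag{U}$$
*In particular, $\tau_{\rm cov}=t_d+O_{\mathbb P}(1)$. The same holds for the first time at which all vertices are occupied simultaneously.*

### Previous results

Blanchet and Zhang [2] showed that the cover time is of order $d$ when $\lambda<1$. Zhang [1, Theorems 1.1 and 1.2] proved $\tau_{\rm cov}=t_d+O_{\mathbb P}(1)$ for $0<\lambda\le1$. That paper also obtains the statement on simultaneous occupation, and leaves $\lambda>1$ open. I know of no other proof. The later paper [3] concerns first passage to a single target in a random environment.

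### What is new

Sections 2–5 give a complete proof for $\lambda<\beta$, which includes the whole range of [1]. No result of [1–3] is used. There are four simplifications.

1. **One inequality gives both lower bounds.** We apply Sellke's threshold construction for epidemics [4] to the vertices (Lemma 2). This replaces the final time windows, the packing and truncation arguments, the two-target estimates and the good-pair/bad-pair analysis of [1, §§3.2.1, 4.1].
2. **The late targets for $b\ge3$ are chosen differently.** They avoid the *first* symbol written in each coordinate, and one supermartingale controls them. This replaces the spine, Mecke and compound-Poisson analysis of [1, §3.2.2], described there as the key technical difficulty.
3. **One hitting estimate serves every case.** Its main step is that a convex quadratic lies below its chord (Lemma 4).
4. **The binary upper bound treats all targets at once.** A pigeonhole argument on three families replaces the multiscale decomposition, martingale limits and numerical inequalities of [1, §4.2].

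Section 6 removes the restriction on $\lambda$. It is not needed for the theorem of [1].

Several ideas are retained from [1, 2]: looking for late targets at or next to the antipodes, weighting the early particles, factorising the second moment over coordinates and using convexity, and restarting from many independent particles. Given Lemma 4, the upper bound for $b\ge3$ is the argument of [1].

## 2. Notation and standard facts

Positive constants $c,C$ depend only on $b$ and $\lambda$, and may change from line to line. Let $V_t$ be the set of particles at time $t$, let $N_y(t)$ be the number at $y$, and let $\mathcal F_t$ be the history up to time $t$. For $v\in V_t$, write $X_v$ for its position at time $t$. Under $\mathbb P_x$ the process starts with one particle at $x$. Let $\ell(x,y)$ be the number of coordinates in which $x$ and $y$ **agree**.

The coordinates of a single walk are independent. At time $ud$, each has transition kernel
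$$p_u(i,j)=\frac{1-e^{-\beta u}}b+e^{-\beta u}1_{\{i=j\}}.$$
Thus $\Phi(u)=\lambda u+\log p_u(0,1)$. The ratio $R(u)=p_u(0,0)/p_u(0,1)$ exceeds $1$ and decreases in $u$.

We use the law of the Yule process [5], which has mean $e^{\lambda t}$, and the many-to-one and many-to-two formulas [6]:
$$\mathbb P(|V_t|=k)=e^{-\lambda t}(1-e^{-\lambda t})^{k-1}\le e^{-\lambda t}\qquad(k\ge1),\tag{1}$$
$$m_t(x,y):=\mathbb E_xN_y(t)=e^{\lambda t}\prod_{i=1}^dp_{t/d}(x_i,y_i)=e^{d\Phi(t/d)}R(t/d)^{\ell(x,y)},\tag{2}$$
$$\mathbb E_x[N_y(t)^2]=m_t(x,y)+2\lambda\int_0^t\sum_zm_r(x,z)\,m_{t-r}(z,y)^2\,dr.\tag{3}$$

## 3. The lower bounds

This section holds for every $\lambda>0$. Define the accumulated rate of jumps into $y$ by
$$\Lambda_y(t)=\frac1\Delta\int_0^t\sum_{z\sim y}N_z(r)\,dr.$$

**Lemma 2.** *Start from any fixed finite configuration of particles. Let $S$ be a set of $n\ge2$ initially empty vertices, and suppose that $\mathbb E\Lambda_y(T)\le\mu$ for all $y\in S$. Then*
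$$\mathbb P\Big(\max_{y\in S}\tau_y\le T\Big)\le\frac4{\sqrt n}+\frac{4e^{T/\Delta}\mu}{\log n}.$$

*Proof.* We construct the process as in [4]. Give the vertices $y\in S$ independent $\mathrm{Exp}(1)$ thresholds $\xi_y$. Let particles branch and jump as usual, but cancel every jump into a vertex of $S$ that is still unvisited. Instead, when $\Lambda_y$ reaches $\xi_y$, choose uniformly among the particles adjacent to $y$ and move that particle to $y$.

By lack of memory, given the past, the remainders $\xi_y-\Lambda_y(t)$ at unvisited vertices are independent $\mathrm{Exp}(1)$ variables. So an unvisited $y$ is entered at rate $\Lambda_y'(t)$, that is, at rate $1/\Delta$ by each adjacent particle. The process therefore has the correct law.

Fix $y\in S$. Rerun the construction with $\xi_y$ replaced by $\infty$ and all other randomness unchanged, and mark the result with a tilde. This is the branching random walk with jumps into $y$ forbidden. It is independent of $\xi_y$, and it agrees with the original process before $\tau_y$. Hence
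$$\tau_y\le T\quad\Longrightarrow\quad\xi_y\le\tilde\Lambda_y(T).$$

Let $Q$ and $\tilde Q$ be the generators of a single particle in the two processes. Forbidding jumps into $y$ increases no off-diagonal entry, and it increases each diagonal entry by at most $1/\Delta$. So $0\le\tilde Q+I\le Q+I+\Delta^{-1}I$ entrywise, and the exponential series gives $e^{t\tilde Q}\le e^{t/\Delta}e^{tQ}$. The matrices of mean particle counts are $e^{\lambda t}e^{t\tilde Q}$ and $e^{\lambda t}e^{tQ}$. Therefore $\mathbb E\tilde\Lambda_y(T)\le e^{T/\Delta}\mu$.

Put $L=\frac12\log n$, and call $y$ *resistant* if $\xi_y>L$. By independence and Markov's inequality,
$$\mathbb P(y\text{ is resistant and }\tau_y\le T)\le\mathbb P(\xi_y>L)\,\mathbb P(\tilde\Lambda_y(T)>L)\le\frac{e^{T/\Delta}\mu}{L\sqrt n}.$$
Sum over $y$ and apply Markov's inequality again. The probability that at least $\sqrt n/2$ resistant vertices are visited by time $T$ is at most $2e^{T/\Delta}\mu/L$.

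The total number of resistant vertices is binomial with mean $\sqrt n$. By Chebyshev's inequality, it is less than $\sqrt n/2$ with probability at most $4/\sqrt n$. If all of $S$ is visited by time $T$, one of these two events occurs. ∎

**Lemma 3.** *Let $\vartheta=1/p_{x_\star/2}(0,1)>1$. For all $x,y$ and all $T\ge t_\star/2$,*
$$\mathbb E_x\Lambda_y(T)\le(1+\lambda^{-1})\,e^{\chi(T-t_\star)}\,\vartheta^{\ell(x,y)}.$$

*Proof.* Write $\ell=\ell(x,y)$. The function $p_u(0,1)$ increases in $u$, and concavity gives $d\Phi(T/d)\le\chi(T-t_\star)$. So for $t\le T$,
$$m_t(x,y)\le e^{\lambda t}p_{T/d}(0,1)^{d-\ell}\le e^{-\lambda(T-t)}e^{\chi(T-t_\star)}\vartheta^\ell.$$
Integrating the forward equation
$$\partial_tm_t(x,y)=(\lambda-1)m_t(x,y)+\Delta^{-1}\sum_{z\sim y}m_t(x,z)$$
gives $\mathbb E_x\Lambda_y(T)\le m_T(x,y)+\int_0^Tm_t(x,y)\,dt$. The claim follows. ∎

### Proof of (L) for $b=2$

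Let $S$ consist of the $d$ neighbours of $\mathbf 1=(1,\dots,1)$, and let $T=t_d-A$. For $y\in S$ we have $\ell(\mathbf 0,y)=1$, so Lemma 3 gives $\mathbb E\Lambda_y(T)\le Ce^{-\chi A}\log d$ for large $d$. Since $T/\Delta\le C$, Lemma 2 yields
$$\mathbb P(\tau_{\rm cov}\le T)\le4d^{-1/2}+Ce^{-\chi A}.$$
This proves (L), because $\chi>\lambda$. ∎

### Proof of (L) for $b\ge3$

Put $\varepsilon=e^{-\lambda A}$ and $s=\lambda^{-1}\log d-A$, which is positive for large $d$. Then $e^{\lambda s}=\varepsilon d$ and $t_d-A=s+t_\star$.

Call a coordinate *touched* once some particle has jumped in it. Let $K_t$ be the number of coordinates touched by time $t$, and put $I_t=d^{-1}\int_0^tK_r\,dr$. Since $K_t$ is at most the total number of jumps, $\mathbb EK_t\le e^{\lambda t}/\lambda$. By Markov's inequality, the event
$$\mathcal G=\{K_s\le d/2,\ I_s\le1\}$$
has probability at least $1-C\varepsilon$.

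Call a jump a *repeat* if its coordinate was already touched. Let $L_v$ be the number of repeats on the ancestral line of $v$, and set $Y_t=\sum_{v\in V_t}\vartheta^{L_v}$. Each particle splits at rate $\lambda$ and makes a repeat at rate $K_t/d$. So $Y_t$ has drift $(\lambda+(\vartheta-1)K_t/d)Y_t$, and
$$Y_t\,e^{-\lambda t-(\vartheta-1)I_t}$$
is a nonnegative local martingale started at $1$. Its mean is at most $1$, whence
$$\mathbb E[Y_s;\mathcal G]\le e^{\vartheta-1}\varepsilon d.\tag{4}$$

At time $s$, let $S$ be the set of vertices $y$ such that every $y_i$ is nonzero and, for each touched coordinate $i$, $y_i$ differs from the symbol written by the first jump in that coordinate. On $\mathcal G$ this set has three properties.

- We have $|S|=(b-2)^{K_s}(b-1)^{d-K_s}\ge2^{d/2}$.
- No vertex of $S$ has been visited, because some coordinate is untouched.
- For $v\in V_s$ and $y\in S$, we have $\ell(X_v,y)\le L_v$. Indeed, agreement in coordinate $i$ requires a jump on the ancestral line of $v$ that wrote $y_i$. That jump was not the first in coordinate $i$, so it was a repeat.

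Condition on $\mathcal F_s$. On $\mathcal G$, apply Lemma 2 to the process after time $s$, with $T=t_\star$. Summing Lemma 3 over $v\in V_s$ shows that we may take $\mu=(1+\lambda^{-1})Y_s$. By (4),
$$\mathbb P(\tau_{\rm cov}\le s+t_\star)\le\mathbb P(\mathcal G^c)+4\cdot2^{-d/4}+\frac Cd\,\mathbb E[Y_s;\mathcal G]\le C\varepsilon+o(1).\qquad∎$$

## 4. A hitting estimate

**Lemma 4.** *Assume $\lambda<\beta$. There are constants $\delta,c,c_0,C>0$ such that the following holds. For all $x,y$, all $t$ with $|t/d-x_\star|\le\delta$, and all $0\le r\le t$, writing $m=m_t(x,y)$,*
$$\sum_zm_r(x,z)\,m_{t-r}(z,y)^2\le\max(m,m^2)\,e^{-c\min(r,t-r)},\tag{5}$$
$$\mathbb E_x[N_y(t)^2]\le C\max(m,m^2),\tag{6}$$
$$\mathbb P_x(N_y(t)>0)\ge c_0\min(1,m).\tag{7}$$

*Proof.* Inequality (6) follows from (3) and (5). Inequality (7) follows from (6) and $\mathbb P(N>0)\ge(\mathbb EN)^2/\mathbb E[N^2]$. It remains to prove (5).

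Put $h=t/d$. By (2), the left side of (5) equals $m^2e^{-\lambda r}\prod_ik_i(r/d)$, where
$$k_i(u)=\frac{\sum_jp_u(x_i,j)\,p_{h-u}(j,y_i)^2}{p_h(x_i,y_i)^2}.$$

Fix $i$, and write $\pi_u=p_u(x_i,y_i)$ and $\zeta=e^{\beta u}$. Let $j$ have law $p_u(x_i,\cdot)$. Then $p_{h-u}(j,y_i)$ has mean $\pi_h$, and it equals a constant plus $e^{-\beta(h-u)}$ times a Bernoulli$(\pi_u)$ variable. Hence
$$k_i(u)=1+\pi_h^{-2}e^{-2\beta h}\,(\zeta\pi_u)(\zeta-\zeta\pi_u).$$
Since $\zeta\pi_u=\pi_0+(\zeta-1)/b$, this is a convex quadratic in $\zeta$. It equals $1$ at $u=0$ and $1/\pi_h$ at $u=h$. Bounding it by its chord gives
$$k_i(u)\le1-a_i+a_ie^{\beta u},\qquad a_i=\frac{1/\pi_h-1}{e^{\beta h}-1}.$$

When $h=x_\star$, we have $0<a_i<1$, because
$$1<1/\pi_h\le1/p_h(0,1)=e^{\lambda h}<e^{\beta h}.$$
The number $a_i$ depends only on $h$ and on whether $x_i=y_i$. By continuity, for small $\delta$ it stays in a fixed compact subinterval of $(0,1)$.

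Now consider
$$g(r)=-\lambda r+\sum_i\log(1-a_i+a_ie^{\beta r/d}).$$
It satisfies $g(0)=0$ and $g(t)=-\log m$. On $[0,t]$,
$$g''(r)=\frac{\beta^2}{d^2}\sum_i\frac{a_i(1-a_i)e^{\beta r/d}}{(1-a_i+a_ie^{\beta r/d})^2}\ge\frac{2c}d.$$
Thus $g(r)\le-(r/t)\log m-c\,r(t-r)/d$. The left side of (5) is therefore at most
$$m^2e^{g(r)}\le m^{2-r/t}e^{-c\,r(t-r)/d}.$$
Since $r(t-r)/d\ge\frac h2\min(r,t-r)$, this proves (5). ∎

## 5. The upper bounds

Call the process *full* when every vertex is occupied. To prove (U), it suffices to find deterministic times $T_d\le t_d+C$ at which the process is full with probability at least some constant $\eta>0$, for all large $d$.

Indeed, the graph is vertex-transitive, and the particles alive at a time $a\ge0$ start independent copies of the process. By (1),
$$\mathbb P(\text{not full at time }a+T_d)\le\mathbb E\big[(1-\eta)^{|V_a|}\big]\le e^{-\lambda a}/\eta.$$
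Taking $a=t_d+A-T_d\ge A-C$ gives (U) for $A\ge C$. Enlarging the constant covers smaller $A$.

### Proof of (U) for $b\ge3$

Let $\kappa=c_0^{-1}\log(2b)$, and define $s$ by $e^{\lambda s}=2\kappa d$. By (1), $|V_s|\ge\kappa d$ with probability at least $1/2$.

By (2), $m_{t_\star}(x,y)\ge1$ for all $x,y$. So on this event, (7) shows that a given vertex is empty at time $s+t_\star$ with conditional probability at most $e^{-c_0\kappa d}=(2b)^{-d}$. By a union bound, the process is full at time $s+t_\star=t_d+O(1)$ with probability at least $(1-2^{-d})/2$. ∎

### Proof of (U) for $b=2$

With a positive probability not depending on $d$, exactly two splits and no jumps occur by time $1$. We may therefore start with three particles at $\mathbf 0$. Their descendants form three independent *families*. Set
$$\gamma=\min_{\ell\in\{0,1,2,\dots\}}\frac{R(2x_\star)^{\ell/3}}{\ell+1}\in(0,1],\qquad M=\frac{8\log d}{c_0\gamma},\qquad r=d^{1/3}.$$
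Define $T$ by $m_T(\mathbf 0,\mathbf 1)=M$, that is, $d\Phi(T/d)=\log M$. Expanding $\Phi^{-1}$ at $0$ gives
$$T=t_\star+\chi^{-1}\log M+o(1)=t_d+O(1).$$
For large $d$, Lemma 4 applies at both times $T$ and $T-r$.

**Step 1: a good event at time $r$.** Give each $v\in V_r$ the weight
$$w_v=m_{T-r}(X_v,\mathbf 1)/M,$$
and let $W_j$ be the total weight of family $j$. Say that three vertices *overlap* if two of them have a $1$ in the same coordinate. Let $\Omega$ be the sum of $w_{v_1}w_{v_2}w_{v_3}$ over all triples, with $v_j$ in family $j$, whose positions overlap. We claim that
$$\mathcal E=\Big\{\min_jW_j\ge\tfrac12,\quad\max_vw_v\le d^{-2},\quad\Omega\le\tfrac1{64}\Big\}$$
has probability bounded away from zero for large $d$. We check the three conditions in turn.

(a) The variable $MW_j$ is the conditional mean, given $\mathcal F_r$, of the number of particles of family $j$ at $\mathbf 1$ at time $T$. So $\mathbb EW_j=1$, and $\mathbb E[W_j^2]\le C$ by (6) and Jensen's inequality. By the Paley–Zygmund inequality and independence, $\mathbb P(\min_jW_j\ge\frac12)\ge c$.

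(b) By (5),
$$\mathbb P\big(\max_vw_v>d^{-2}\big)\le d^4\,\mathbb E\sum_vw_v^2\le3d^4e^{-cr}=o(1).$$

(c) The expected weight that one family places at $z$ is
$$\nu(z)=m_r(\mathbf 0,z)\,m_{T-r}(z,\mathbf 1)/M.$$
By (2), $\nu$ is a product probability measure. Under it, each coordinate equals $1$ with probability
$$\frac{p_{r/d}(0,1)\,p_{(T-r)/d}(1,1)}{p_{T/d}(0,1)}\le\frac{Cr}d.$$
The families are independent, so $\mathbb E\Omega$ is the probability that three independent samples from $\nu$ overlap. Thus $\mathbb E\Omega\le3d(Cr/d)^2=o(1)$, and $\mathbb P(\Omega>\frac1{64})=o(1)$. This proves the claim.

**Step 2: on $\mathcal E$, all targets are occupied with high probability.** Condition on $\mathcal F_r$ and assume $\mathcal E$. Let $y$ be any vertex, and let $\ell$ be its number of zeros. For $v\in V_r$, let $n_v$ count the coordinates in which $y$ has a $0$ and $X_v$ has a $1$. Call $v$ *bad* if $n_v>\ell/3$, and *good* otherwise.

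By the pigeonhole principle, the positions of any three bad particles overlap. So if $B_j$ is the weight of the bad particles in family $j$, then $B_1B_2B_3\le\Omega\le1/64$. Hence some $B_j\le1/4$. Since $W_j\ge1/2$, the good particles have total weight at least $1/4$.

A good particle satisfies $\ell(X_v,y)-\ell(X_v,\mathbf 1)=\ell-2n_v\ge\ell/3$. By (2), and because $(T-r)/d\le2x_\star$,
$$m_{T-r}(X_v,y)\ge R(2x_\star)^{\ell/3}Mw_v\ge\gamma(\ell+1)Mw_v.$$
The last expression is at most $(d+1)M/d^2\le1$ for large $d$. So by (7), the descendants of $v$ occupy $y$ at time $T$ with probability at least $c_0\gamma(\ell+1)Mw_v$. By independence,
$$\mathbb P(N_y(T)=0\mid\mathcal F_r)\le e^{-c_0\gamma(\ell+1)M/4}=d^{-2(\ell+1)}.$$

At most $d^\ell$ vertices have $\ell$ zeros, and $\sum_{\ell\ge0}d^{\ell}d^{-2(\ell+1)}=o(1)$. Hence the process is full at time $T$ with probability at least $\mathbb P(\mathcal E)-o(1)$. ∎

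This completes the proof of Theorem 1 for $\lambda<\beta$, and in particular for $0<\lambda\le1$.

## 6. Extension to every branching rate

The assumption $\lambda<\beta$ entered only through Lemma 4. We remove it by the standard device of replacing the second moment with a moment of order slightly above one. The convexity computation below is in the spirit of the Bakry–Émery method for Markov chains [7, 8].

**Lemma 5.** *For every $\lambda>0$ there is $q=1+\theta\in(1,2]$ such that the conclusions of Lemma 4 hold with each exponent $2$ in (5) and (6) replaced by $q$.*

*Proof of (5).* Let $h=t/d\in[x_\star/2,2x_\star]$ and $0<\theta\le1$. Until $\theta$ is fixed, constants do not depend on it. Fix a coordinate $i$, and put
$$\phi(z)=z^q,\qquad\pi=\pi_u=p_u(x_i,y_i),\qquad f_1=p_{h-u}(0,0),\qquad f_0=p_{h-u}(0,1).$$
The factor contributed by this coordinate is
$$F(u)=\sum_jp_u(x_i,j)\,p_{h-u}(j,y_i)^q=\pi\phi(f_1)+(1-\pi)\phi(f_0).$$
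It is continuous on $[0,h]$. We first show that $F''\ge c\theta$ on $(0,h)$.

Let $\alpha=1/b$ and $\sigma=f_1-f_0=e^{-\beta(h-u)}$, and let a dot denote $\beta^{-1}\partial_u$. Then
$$\dot\pi=\alpha(1-\pi)-(1-\alpha)\pi,\qquad\dot f_1=(1-\alpha)\sigma,\qquad\dot f_0=-\alpha\sigma.$$
Define
$$D_1=\int_{f_0}^{f_1}(z-f_0)\phi''(z)\,dz=\sigma\phi'(f_1)-\phi(f_1)+\phi(f_0),$$
$$D_0=\int_{f_0}^{f_1}(f_1-z)\phi''(z)\,dz=\phi(f_1)-\phi(f_0)-\sigma\phi'(f_0).$$
Since $\phi''(z)=q\theta z^{\theta-1}\ge\theta$ on $(0,1]$, the sum $D=D_0+D_1$ is at least $\theta\sigma^2$. The first integrand is increasing and the second is decreasing, so $D_k\le\sigma^2\phi''(f_k)$ for $k=0,1$. Differentiation gives
$$\begin{aligned}\dot F&=(1-\alpha)\pi D_1+\alpha(1-\pi)D_0,\\ \dot D_1&=(1-\alpha)\sigma^2\phi''(f_1)+\alpha D\ \ge\ (1-\alpha)D_1+\alpha D,\\ \dot D_0&=\alpha\sigma^2\phi''(f_0)+(1-\alpha)D\ \ge\ \alpha D_0+(1-\alpha)D.\end{aligned}$$
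Differentiate the first line, and use the other two together with $-(1-\alpha)\pi\le\dot\pi\le\alpha(1-\pi)$. This gives
$$\ddot F\ge\alpha(1-\alpha)D\ge c\theta,$$
as required.

The function $G(u)=\pi_h^{\,q-\theta u/h}$ agrees with $F$ at $0$ and at $h$. It satisfies $G\le1$ and $G''\le C\theta^2$. Fix $\theta$ so small that $(F-G)''\ge2c_1$ for some constant $c_1>0$. Then
$$F(u)\le G(u)-c_1u(h-u)\le G(u)\,e^{-c_1u(h-u)}.$$
Take the product over coordinates at $u=r/d$, and multiply by $e^{\lambda r+q\lambda(t-r)}$. We obtain
$$\sum_zm_r(x,z)\,m_{t-r}(z,y)^q\le m^{q-\theta r/t}e^{-c_1r(t-r)/d},$$
which gives the new form of (5).

*Proof of (6) and (7).* Let $\psi_t(x)=\mathbb E_x[N_y(t)^q]$, which is finite by (1). Let $N,N'$ be independent copies of $N_y(t)$ under $\mathbb P_x$. By Jensen's inequality,
$$\mathbb E[(N+N')^q]\le\mathbb E\big[(N+N')(N^\theta+(N')^\theta)\big]\le2\psi_t(x)+2m_t(x,y)^q.$$
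The backward equation therefore gives
$$\partial_t\psi_t=Q\psi_t+\lambda\big(\mathbb E[(N+N')^q]-\psi_t\big)\le(Q+\lambda)\psi_t+2\lambda\,m_t(\cdot,y)^q.$$
By variation of constants,
$$\psi_t(x)\le m+2\lambda\int_0^t\sum_zm_r(x,z)\,m_{t-r}(z,y)^q\,dr\le C\max(m,m^q).$$
This is the new form of (6). Finally, Hölder's inequality gives
$$\mathbb P_x(N_y(t)>0)\ge\big(m^q/\psi_t(x)\big)^{1/\theta}\ge c_0\min(1,m).\qquad∎$$

Section 5 used the exponent $2$ only in (a) and (b).

In (a), we now have $\mathbb E[W_j^q]\le C$. Hölder's inequality gives
$$\tfrac12\le\mathbb E\big[W_j;\,W_j\ge\tfrac12\big]\le C\,\mathbb P\big(W_j\ge\tfrac12\big)^{\theta/q},$$
so again $\mathbb P(W_j\ge\frac12)\ge c$.

In (b), the bound becomes $d^{2q}\,\mathbb E\sum_vw_v^q\le3d^4e^{-cr}=o(1)$.

Hence (U), and with it Theorem 1, holds for every $\lambda>0$. ∎
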